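\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\wV}{\widetilde{V}}

\begin{document}
\title{Self-similar subgroups of the knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a satellite operator $P$ of winding number zero and a subgroup of the knot concordance group which $P$ maps injectively into itself. The subgroup contains every torus knot and has full rank in the algebraic concordance group. For an arbitrary knot $K$, the concordance class of any iterate $P^n(K)$ determines the signature function of $K$. We do not prove that $P$ is injective on the whole concordance group.
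\end{abstract}

\maketitle

\section{Introduction}
In \cite{CHL11}, Cochran--Harvey--Leidy proposed that the knot concordance group $\C$ is a fractal, with satellite operators of winding number zero as its self-similarities. Even the following weak form of their proposal is open.

\begin{conjecture*}
Some satellite operator of winding number zero is injective on $\C$.
\end{conjecture*}

For winding number $w\neq0$, Cochran--Davis--Ray \cite{CDR14} proved injectivity on the $\Z[\frac1w]$-homology concordance group. For winding number zero the closest result is in \cite{CHL11}, where robust operators are shown to be injective on certain subgroups of infinite rank. The von Neumann invariants used there see the innermost companion of an iterated satellite through the integral of its signature function. The invariants of Cha \cite{Cha14} add averages of that function over roots of unity. The rank of the image of an operator is studied in \cite{HPC21,DHMS24,Liv23}. For links more is known: a knot with a slice iterated Bing double is algebraically slice \cite{CLR08,CK08}.

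A self-similarity should map a set into itself. We know of no earlier example of a nonzero subgroup of $\C$ which an operator of winding number zero maps injectively into \emph{itself}, and in this paper we give one.

Let $T$ be the right-handed trefoil and let $\eta$ be a meridian of one band of its standard Seifert surface. Then $\eta$ is unknotted, has linking number zero with $T$, and lifts to a generator of the Alexander module of $T$. Let $R(K)$ be the satellite obtained by tying $K$ into the strands of $T$ which pass through $\eta$, and set
\[
P(K)=R(K)\,\#\,{-T}.
\]
This operator has winding number zero and takes the unknot to the square knot, which is slice. In our theorems $\C$ may be either the smooth or the topological concordance group.

\begin{theorem}\label{thm:main}
There is a subgroup $\mathcal H\subset\C$ with the following properties.
\begin{enumerate}
\item $P(\mathcal H)\subset\mathcal H$, and $P$ is injective on $\mathcal H$.
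\item $\mathcal H$ contains every torus knot.
\item Every knot has a nonzero multiple which is algebraically concordant to an element of $\mathcal H$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from a more precise result, which says that connected sum and $P$ satisfy no unexpected relations. Call a knot \emph{admissible} if it is a connected sum of torus knots, of either sign, and a knot whose Alexander polynomial is not divisible by $t^2-t+1$. Let $\C_0\subset\C$ be the subgroup of classes of knots $K$ for which
\begin{itemize}
\item the Levine--Tristram signature function $\sigma_K$ vanishes off a finite set, and
\item $\Delta_K(t^a)\doteq g(t)g(t^{-1})$ for some $a\ge1$ and some $g\in\Q[t^{\pm1}]$.
\end{itemize}
Here $\doteq$ means equality up to a unit. By \cite{Lev69}, an element of $\C_0$ has algebraic concordance order at most four.

\begin{theorem}\label{thm:free}
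Let $\cS\subset\C$ be a subgroup generated by admissible knots, with $\cS\cap\C_0=0$. Let $\widehat\cS$ be the smallest subgroup which contains $\cS$ and is closed under $P$. Then the classes $P(x)$, for $0\neq x\in\widehat\cS$, are distinct and form a basis of a free abelian complement to $\cS$ in $\widehat\cS$.
\end{theorem}

The same argument applies to arbitrary companions. The knot $P^n(K)$ is $(n-1)$-solvable \cite{COT04}, and yet its concordance class remembers the whole signature function of $K$.

\begin{theorem}\label{thm:all}\
\begin{enumerate}
\item Let $K$ and $J$ be any knots and let $n\ge1$. If $P^n(K)$ is concordant to $P^n(J)$, then $K\#-J\in\C_0$. In particular $\sigma_K=\sigma_J$ off a finite set.
\item If the knots $K_i$ represent distinct nonzero elements of $\C/\C_0$, then the knots $P^n(K_i)$, for all $i$ and all $n\ge1$, are linearly independent in $\C$.
\end{enumerate}
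\end{theorem}

These results fall short of the conjecture. They leave open whether $P$ can identify two classes which differ by a nonzero element of $\C_0$. Our obstruction applies to disks in rational homology balls, so it cannot detect a companion which is rationally slice.

The obstruction rests on the fact that a curve with nonzero Blanchfield self-pairing survives in the Alexander module of a slice disk exterior. This goes back to \cite{Kea75}. It is iterated in \cite{COT03,CHL09}, and curves which generate an Alexander module are used in a similar way for links in \cite{DP19}. We take from \cite{CHL09} the cobordisms which dismantle an iterated satellite. The new ingredient is a choice of virtually nilpotent coefficient groups in which the meridians of the companions have finitely many conjugates. This lets us localize at one root of the Alexander polynomial of one companion, however deep it lies. Section~\ref{sect:tool} develops the obstruction, and Section~\ref{sect:proof} deduces the three theorems.

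\section{Obstruction: Alexander modules over virtually nilpotent groups}\label{sect:tool}

From here on manifolds are topological and oriented. For a knot $Y$ we write $M_Y$ for its zero surgery, $\A(Y)$ for its rational Alexander module and $\Bl_Y$ for its Blanchfield form. We identify $M_{-Y}$ with $-M_Y$, keeping the meridian.

By a \emph{poly-$\Z$ group} we mean a group with a finite normal series whose quotients are finitely generated and free abelian. Its subgroups are poly-$\Z$. Its group ring over $\Z$ or a field is a Noetherian domain, and so has a skew field of fractions. We use four known facts.

\begin{enumerate}
\item[(F1)] Let $X$ be a zero surgery, or the exterior of a slice disk in a rational homology ball. If $\Gamma$ is poly-$\Z$ and $\pi_1(X)\to\Gamma$ is nontrivial on the meridian, then $H_*(X;\Q\Gamma)$ is torsion \cite[Section 2]{COT03}.
\item[(F2)] Let $S(\gamma,J)$ be the result of tying $J$ into a knot $S$ along an unknotted curve $\gamma$. Glue $M_S\times[0,1]$ to $M_J\times[0,1]$ by identifying a tubular neighborhood of $\gamma\times1$ with the surgery solid torus in $M_J\times1$. This gives a cobordism from $M_{S(\gamma,J)}$ to $M_S\sqcup M_J$, in which $\gamma$ is homotopic to the meridian of $J$. Its fundamental group is the quotient of $\pi_1(M_{S(\gamma,J)})$ by the normal closure of the longitude of $J$ \cite[Lemma 2.5]{CHL09}. Connected sum is the case where $\gamma$ is a meridian.
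\item[(F3)] Let $N$ be a finitely generated nilpotent group and $I\subset\Q N$ its augmentation ideal. If $U$ is a submodule of a finitely generated $\Q N$-module $M$, then $I^kM\cap U\subset IU$ for some $k$. This is the Artin--Rees property; see \cite[Chapter 11]{Pas77}.
\item[(F4)] Every subgroup of a poly-$\Z$ group is an intersection of subgroups of finite index. This is a theorem of Mal'cev; see \cite{Seg83}.
\end{enumerate}

\begin{definition}\label{def:system}
A \emph{system} consists of
\begin{itemize}
\item a compact connected $4$-manifold $V$, each of whose boundary components is a signed zero surgery $\varepsilon M_Y$ and is declared to be either \emph{active} or \emph{spent};
\item an epimorphism $\phi\colon\pi_1(V)\to\Gamma$ onto a virtually nilpotent poly-$\Z$ group;
\item a free abelian normal subgroup $B\subset\Gamma$ such that $\Gamma/B$ is poly-$\Z$.
\end{itemize}
An \emph{active meridian} is any conjugate in $\Gamma$ of the image of the meridian of an active component. Spent meridians are defined likewise. We require the following.
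\begin{enumerate}
\item[(S1)] $H_*(V;\Q\Gamma')$ is torsion for every homomorphism from $\pi_1(V)$ to a poly-$\Z$ group $\Gamma'$ whose kernel is contained in $\ker\phi$.
\item[(S2)] There are finitely many active meridians, and they lie in $B\setminus\{1\}$. If two of them have a common nontrivial power, then they are equal or inverse.
\item[(S3)] Spent meridians do not lie in $B$. Each spent component either is a zero surgery on a torus knot or has cyclic image in $\Gamma$.
\end{enumerate}
Two active components are \emph{related} if their meridians are conjugate in $\Gamma$ up to inversion.
\end{definition}

Fix a system, and let $\wV$ be the cover of $V$ with deck group $\Gamma$. The group of an active component is normally generated by its meridian. It therefore maps into $B$, and its image is infinite cyclic. So each component of $\partial\wV$ over an active $\varepsilon M_Y$ is the infinite cyclic cover of $M_Y$, and its stabilizer is generated by an active meridian.

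Fix an active meridian $\mu$ and write $\mu=z^a$, with $z$ primitive in $B$ and $a\ge1$. Let $G^{\pm}$ be the normalizer of $\langle z\rangle$ in $\Gamma$. We consider two kinds of triples $(k,G,f)$.
\begin{enumerate}
\item[(a)] $k=\Q$, $G=G^\pm$, and $f\in\Q[z^{\pm1}]$ is irreducible with $f(z^{-1})\doteq f(z)$.
\item[(b)] $k=\CC$, $G$ is the centralizer of $z$, and $f=z-\alpha$ with $|\alpha|=1$.
\end{enumerate}
In both cases $G$ contains $B$. It has finite index in $\Gamma$, by (S2) and the uniqueness of roots in $B$. The ideal $\p=f\cdot kG$ is two-sided, and it is preserved by the involution which inverts group elements and conjugates scalars.

Since $G/\langle z\rangle$ is poly-$\Z$, the ring $kG/\p$ is an iterated skew Laurent extension of the field $k[z^{\pm1}]/(f)$, and hence a domain. Since $kG$ is free over $k[z^{\pm1}]$, every nonzero element of $kG$ has the form $sf^j$ with $s\notin\p$. The complement of $\p$ is an Ore set. Indeed, given $r\ne0$ and $s\notin\p$, choose nonzero $r',s'$ with $rs'=sr'$. If $s'\in\p$ then $r'\in\p$, and we cancel factors of $f$ on the right until $s'\notin\p$.

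Let $\Lambda$ be the resulting localization and $\K$ the skew field of fractions of $kG$. Every nonzero element of $\Lambda$ is a unit times a power of $f$. Thus $\Lambda$ is a principal ideal domain with involution, and $\Lambda/f\Lambda$ is the skew field of fractions of $kG/\p$. The manifold $\overline V=\wV/G$ is compact, and $H_*(\overline V;\Lambda)=\Lambda\otimes_{kG}H_*(\wV;k)$. The same holds for the boundary.

\begin{proposition}\label{prop:duality}\
\begin{enumerate}
\item A component of $\partial\wV$ contributes nothing to $H_1(\partial\overline V;\Lambda)$ unless it is active with meridian $\mu^{\pm1}$.
\item The $\K/\Lambda$-valued Blanchfield form of $\partial\overline V$ is an orthogonal sum of forms $\varepsilon\,\Lambda\otimes\Bl_Y$, where $t$ acts on $\Lambda$ by $\mu$ or $\mu^{-1}$. Here $\varepsilon M_Y$ runs over the class of related components determined by $\mu$, and each occurs $[G^\pm:G]$ times.
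\item The kernel of $i\colon H_1(\partial\overline V;\Lambda)\to H_1(\overline V;\Lambda)$ is its own orthogonal complement.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a component of $\partial\wV$ over $\varepsilon M_Y$, with meridian $\nu$ in its stabilizer. Its first rational homology is annihilated by a nonzero polynomial in $\nu$. If the stabilizer is cyclic, take $\Delta_Y(\nu)$. If $Y=T_{p,q}$, take $\nu^{pq}-1$, since the $pq$-th power of the meridian is central in $\pi_1(M_Y)$. This polynomial divides a nonzero polynomial in a power of $\nu$ which lies in $G$. If $\nu\ne\mu^{\pm1}$, then by (S2) and (S3) no nontrivial power of $\nu$ lies in $\langle z\rangle$. The last polynomial is then not in $\p$, so it is a unit of $\Lambda$. This proves (1).

Over each component in the class of $\mu$, the components of $\partial\wV$ with meridian $\mu^{\pm1}$ form a single $G^\pm$-orbit, with stabilizer $\langle\mu\rangle$. So they form $[G^\pm:G]$ orbits under $G$. The ring $\Lambda$ is flat over $\Q[\mu^{\pm1}]$, and (2) follows from naturality of the Blanchfield form under flat extension of coefficients; compare \cite{Lei06}.

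For (3) we follow \cite[Theorem 4.4]{COT03}. A torsion $\Q\Gamma$-module is torsion over $\Q G$, because $G$ has finite index. So by (S1) and (F1), both $\overline V$ and $\partial\overline V$ are acyclic over $\K$. The $\Lambda$-module $\K/\Lambda$ is injective. Poincar\'e duality, the Bockstein map and evaluation therefore identify $H_2(\overline V,\partial\overline V;\Lambda)$ and $H_1(\partial\overline V;\Lambda)$ with the conjugate $\K/\Lambda$-duals of $H_1(\overline V;\Lambda)$ and $H_1(\partial\overline V;\Lambda)$, respectively. They identify the boundary map with the dual of $i$, up to sign. Hence $\ker i=\operatorname{im}\partial=(\ker i)^\perp$.
\end{proof}

\begin{corollary}\label{cor:tool}
If $\varepsilon_1M_{Y_1},\dots,\varepsilon_rM_{Y_r}$ is a class of related components in a system, then $\varepsilon_1Y_1\#\cdots\#\varepsilon_rY_r\in\C_0$.
\end{corollary}

\begin{proof}
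Let $\mu=z^a$ be an active meridian for this class. First use a triple of kind (a). By Proposition~\ref{prop:duality}(2), the length of $H_1(\partial\overline V;\Lambda)$ is the multiplicity of $f$ in $\prod_j\Delta_{Y_j}(z^a)$. By (3) this length is even. As this holds for every symmetric irreducible $f$, the product has the form $g(z)g(z^{-1})$ up to a unit.

Now use a triple of kind (b). The form $\Bl_Y$ is presented by a Hermitian matrix $M_{(Y)}(t)$ whose signature at $\omega$ is $\sigma_Y(\omega)$ plus a constant \cite{BF15}. Let $M(z)$ be the block sum of the matrices $\varepsilon_jM_{(Y_j)}(z^{\pm a})$ given by Proposition~\ref{prop:duality}(2). Off a finite set, its signature at $\omega$ is a constant plus
\begin{equation}\label{eq:sig}
[G^\pm:G]\sum_j\varepsilon_j\,\sigma_{Y_j}(\omega^a).
\end{equation}
Let $2d$ be the jump of this function at $\alpha$.

Let $\mathcal O\subset\Lambda$ be the localization of $\CC[z^{\pm1}]$ at $z-\alpha$. Its uniformizer $\pi=\sqrt{-1}\,(z-\alpha)/(z+\alpha)$ is self-conjugate and changes sign at $\alpha$ along the circle. Over $\mathcal O$ the matrix $M(z)$ is congruent to a diagonal matrix with entries $u\pi^e$, where $u$ is a self-conjugate unit. The integer $d$ is, up to an overall sign, the sum of the signs of $u(\alpha)$ over the entries with $e$ odd.

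In each summand $\mathcal O/\pi^e$ take the isotropic submodule generated by $\pi^{\lceil e/2\rceil}$. Then cancel the remaining one-dimensional forms of opposite sign in pairs. We obtain an isotropic submodule $Q$ such that $Q^\perp/Q$ is $(\mathcal O/\pi)^{|d|}$ with the form $\pm\pi^{-1}\sum x_j\overline{y_j}$.

Extend scalars to $\Lambda$. If $\mathcal M$ is the metabolizer of Proposition~\ref{prop:duality}(3), then the image of $\mathcal M\cap(\Lambda\otimes Q^\perp)$ in $\Lambda\otimes(Q^\perp/Q)$ is again a metabolizer. So if $d\neq0$, there are $x_j\in\Lambda/f\Lambda$, not all zero, with $\sum x_j\overline{x_j}=0$. After clearing denominators on the left we may take $x_j\in\CC G/\p$. This ring has a $\CC$-basis of coset representatives for $\langle z\rangle$, which we take to include $1$. The coefficient of $1$ in $\sum x_j\overline{x_j}$ is the sum of the squared absolute values of all coefficients of the $x_j$. It is positive, a contradiction.

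Thus \eqref{eq:sig} has no jumps. It vanishes near $\omega=1$, so it vanishes off a finite set.
\end{proof}

The next proposition moves a system one level deeper into an iterated satellite.

\begin{proposition}\label{prop:step}
Suppose that for each active component $\varepsilon M_Y$ of a system we are given a decomposition
\[
Y=L\,\#\,e_1R(Y_1)\,\#\cdots\#\,e_rR(Y_r),
\]
with $L$ admissible, $r\ge0$ and $e_j=\pm1$. Call $\varepsilon M_Y$ the parent of $\varepsilon e_jM_{Y_j}$. Then there is a system whose active components are all the manifolds $\varepsilon e_jM_{Y_j}$, in which distinct related components have opposite signs and related parents.
\end{proposition}

\begin{proof}
Let $\zeta=e^{\pi\sqrt{-1}/3}$. Write each $L$ as a sum of torus knots and a knot $L_0$, possibly trivial, with $\Delta_{L_0}(\zeta)\ne0$. Since $\eta$ is null-homologous, $\A(Y)$ is the orthogonal sum of $\A(L)$ and $r$ copies of $\A(T)=\Q[t^{\pm1}]/(t-1+t^{-1})$. The $j$-th copy carries the form $e_j\Bl_T$ and is generated by a lift of the meridian $\eta_j$ of the companion $Y_j$. We have
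\[
\Bl_T(\eta,\eta)=\frac{c}{t-1+t^{-1}}\qquad\text{for some }c\in\Q^\times.
\]

The first homology of each component of $\partial\wV$ over $\varepsilon M_Y$ contains these $r$ copies of $\A(T)$. We call them \emph{planes}. A plane $\Pi$ has a sign $\varepsilon_\Pi=\varepsilon e_j$ and a meridian $\mu_\Pi$, which generates its stabilizer in $\Gamma$. Identify $\Pi$ with $\Q(\zeta)\subset\CC$ so that $\mu_\Pi$ acts by $\zeta$ and some lift of $\eta_j$ is $1$. All lifts of $\eta_j$ in $\Pi$ are then unit vectors. Let $A$ be the direct sum of all planes, with the $\Gamma$-invariant symmetric form
\[
\langle x,y\rangle=\sum_\Pi\varepsilon_\Pi\operatorname{Re}\big(x_\Pi\overline{y_\Pi}\big).
\]
For an active meridian $\mu$, let $A_\mu$ be the sum of the planes with $\mu_\Pi=\mu^{\pm1}$, and let $x_\mu$ be the component of $x\in A$ in $A_\mu$.

Let $F\subset H_1(\wV;\Q)$ be the submodule spanned by the first homology of the spent components of $\partial\wV$ and by all the copies of the modules $\A(L_0)$. Set
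\[
H=H_1(\wV;\Q)/F,\qquad Z=\ker(A\to H).
\]

\smallskip\noindent\emph{Step 1: $\langle x_\mu,y_\mu\rangle=0$ for all $x,y\in Z$ and all active meridians $\mu$.}
Write $\mu=z^a$ as before and use a triple of kind (b) with $\alpha^a=\zeta^{\pm1}$. Then $\Lambda\otimes F=0$. This follows from Proposition~\ref{prop:duality}(1), together with the fact that $\Delta_{L_0}(\mu^{\pm1})$ is a unit of $\Lambda$. So the images of $x$ and $y$ lie in $\ker i$, and their Blanchfield pairing vanishes.

Choose one plane $\Pi_l$ from each $G$-orbit in $A_\mu$, with generator $v_l=1\in\Pi_l$. Write $x_\mu=\sum p_lv_l$ and $y_\mu=\sum q_lv_l$ with $p_l,q_l\in\Q G$. The Blanchfield pairing of $x$ and $y$ is
\[
\frac{c\,h}{\mu-1+\mu^{-1}},\qquad\text{where } h=\sum_l\varepsilon_{\Pi_l}\,p_l\overline{q_l}\in\Q G.
\]
Hence $h$ is divisible by $z-\alpha$ in $\CC G$. This holds for each of the $2a$ distinct roots $\alpha$ of $z^a-1+z^{-a}$, so $h$ is divisible by $\mu-1+\mu^{-1}$. The same is then true of the part of $h$ supported on $\langle\mu\rangle$. Evaluate that part at $\mu=\zeta$ and take the real part. The result is $\langle x_\mu,y_\mu\rangle$, which is therefore zero.

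\smallskip\noindent\emph{Step 2: passing to finite dimension.}
By (S2) and (F4), there is a nilpotent normal subgroup $N\subset\Gamma$ of finite index which centralizes every active meridian $\mu$ and satisfies $N\cap\langle\mu\rangle\subset\langle\mu^6\rangle$. Let $I\subset\Q N$ be the augmentation ideal.

The group $N\cap\langle\mu\rangle$ acts trivially on $A_\mu$, and $N/(N\cap\langle\mu\rangle)$ permutes the planes of $A_\mu$ freely. So $A/IA$ is the direct sum of finitely many planes, one for each $N$-orbit. Give it the form defined by the same formula as on $A$. For $x,y\in A_\mu$, the pairing of their images is the finite sum
\[
\sum_{g\in N/(N\cap\langle\mu\rangle)}\langle x,gy\rangle.
\]
Since $Z$ is $N$-invariant, Step 1 shows that for any element of the image of $Z$ in $A/IA$, the component in each $A_\mu/IA_\mu$ is isotropic.

Set $C=A/(Z+IA)$. Let $v,v'$ be unit vectors in planes $\Pi,\Pi'$ of $A/IA$, and suppose that $v=\rho v'$ in $C$ with $\rho\in\Q$. If $\Pi=\Pi'$, then $v=\rho v'$ in $\Pi$, because the form on $\Pi$ is definite. If $\Pi\ne\Pi'$, then $\mu_{\Pi'}=\mu_\Pi^{\pm1}$, since otherwise $v$ would be isotropic, and moreover $\varepsilon_\Pi+\rho^2\varepsilon_{\Pi'}=0$. We conclude:
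\begin{itemize}
\item[$(*)$] Unit vectors are nonzero in $C$. If two of them are proportional in $C$, then the ratio is $\pm1$. If these two lie in different planes of $A/IA$, then the planes have opposite signs and $\mu_{\Pi'}=\mu_\Pi^{\pm1}$.
\end{itemize}

\smallskip\noindent\emph{Step 3: the new group.}
The module $H$ is finitely generated over $\Q N$ and contains $U=A/Z$. By (F3), choose $m$ with $I^mH\cap U\subset IU$, and set
\[
H'=H/(I^mH+IU).
\]
This is a $\Q\Gamma$-module, since $N$ is normal. By the choice of $m$, the image of $U$ in $H'$ is $U/IU=C$.

Let $B'$ be the image of $\ker\phi\to H_1(\wV;\Z)\to H'$. Let $\Gamma'$ be the quotient of $\pi_1(V)$ by the kernel of this map, so that there is an extension
\[
1\longrightarrow B'\longrightarrow\Gamma'\longrightarrow\Gamma\longrightarrow1.
\]
The group $B'$ is torsion-free. It is finitely generated over $\Z N$ and killed by the $m$-th power of the augmentation ideal, so it is a finitely generated abelian group. Thus $\Gamma'$ is poly-$\Z$. The preimage of $N$ is nilpotent, so $\Gamma'$ is virtually nilpotent.

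The conjugates of the curves $\eta_j$ in $\Gamma'$ are the images in $C\subset H'$ of their lifts. There are finitely many of them, because $N$ acts trivially on $C$. By $(*)$ they are nontrivial, and two of them with a common nontrivial power are equal or inverse.

\smallskip\noindent\emph{Step 4: the new manifold.}
To each active component $\varepsilon M_Y$ attach a stack of cobordisms as in (F2). First split off $L_0$, each torus knot summand of $L$, and each $e_jR(Y_j)$. Then split each $M_{R(Y_j)}$ into $M_T$ and $M_{Y_j}$. Call the resulting manifold $V'$. Declare the components $\varepsilon e_jM_{Y_j}$ active, and all other components spent.

The image of $\pi_1(M_Y)$ in $\Gamma'$ is metabelian, and longitudes lie in second derived subgroups. By (F2), applied to one cobordism at a time, $\pi_1(V)\to\Gamma'$ extends to $\phi'\colon\pi_1(V')\to\Gamma'$. We check that $(V',\phi',B')$ is a system.

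The meridian of $M_{Y_j}$ is homotopic to $\eta_j$, so (S2) holds by Step 3. Each spent meridian is conjugate to an old spent or active meridian, and so is nontrivial in $\Gamma'/B'=\Gamma$. Consider a copy of $M_{L_0}$, or an old spent component with cyclic image. The commutator subgroup of its group maps to $\ker\phi$ and from there into $F$. Its image in $\Gamma'$ is therefore cyclic, and (S3) holds.

Finally, $V'$ is a union of $V$ and products of zero surgeries with intervals, glued along zero surgeries and solid tori. All the meridians and cores involved are nontrivial in $\Gamma'$. So (S1) for $V'$ follows from (S1) for $V$, from (F1), and from the Mayer--Vietoris sequence.

Distinct active components of $V'$ give planes in distinct $N$-orbits. The assertion about related components is thus the last sentence of $(*)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:free}, and \ref{thm:all}}\label{sect:proof}

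All three theorems come from one statement about trees. A \emph{tree of depth $n$} for a knot $X$ is a finite rooted tree whose vertices have depth at most $n$, with a knot $Y_v$ at each vertex $v$ and with $X$ at the root. For each vertex $v$ of depth less than $n$ we require that
\[
Y_v=L_v\ \#\ \mathop{\#}_{w\text{ a child of }v}e_wR(Y_w),
\]
with $L_v$ admissible and $e_w=\pm1$. The knots at depth $n$ are arbitrary. The \emph{sign} $\varepsilon_v$ is the product of the $e_w$ along the path from the root to $v$, with the root having sign $+1$.

\begin{proposition}\label{prop:tree}
Suppose $X$ bounds a locally flat disk in a rational homology ball. Then the vertices of any tree for $X$ can be partitioned into classes so that:
\begin{enumerate}
\item each class is either a single vertex, or two vertices of the same depth and opposite signs;
\item the parents of the vertices in a class lie in a single class;
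\item for each class, $\sum\varepsilon_vY_v\in\C_0$, where the sum is over the vertices in the class.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the disk exterior, and take $\Gamma=B=H_1(W;\Z)/\text{torsion}\cong\Z$. By (F1) this is a system with the single active component $M_X$. Applying Proposition~\ref{prop:step} repeatedly, we obtain for each $d\le n$ a system whose active components are the manifolds $\varepsilon_vM_{Y_v}$ with $v$ of depth $d$. Partition the vertices of depth $d$ according to which of these components are related. Any two distinct vertices in a class have opposite signs, so a class has at most two elements. This gives (1) and (2), and Corollary~\ref{cor:tool} gives (3).
\end{proof}

We will use two elementary observations. The knot $P(K)$ has the Seifert form of the square knot, so it lies in $\C_0$. Also, a sum $L\,\#\,e_1P(Y_1)\#\cdots\#e_rP(Y_r)$ with $L$ admissible has the form required at a vertex of a tree, since the copies of $\pm T$ can be absorbed into $L$.

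\begin{proof}[Proof of Theorem~\ref{thm:all}]
For (1), the slice knot $P^n(K)\#-P^n(J)$ has a tree with two vertices of depth $n$. They carry $K$ and $J$ and have opposite signs. Whether they form one class or two, Proposition~\ref{prop:tree}(3) gives $K\#-J\in\C_0$.

For (2), suppose a nontrivial linear combination of the knots $P^m(K_i)$ is slice. Write it as a connected sum in which no knot $P^m(K_i)$ occurs with both signs, and let $n$ be the least exponent which occurs. The sum has a tree of depth $n$ in which each summand $\pm P^m(K_i)$ gives one vertex of depth $n$, with that sign, carrying $P^{m-n}(K_i)$.

Choose such a vertex with $m=n$. It carries $K_i\notin\C_0$, so it is paired with a vertex of the opposite sign whose knot equals $K_i$ in $\C/\C_0$. That knot is not in the image of $P$, which lies in $\C_0$. So it is $K_i$ itself, and $P^n(K_i)$ occurs with both signs. This is a contradiction.
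\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Define an increasing sequence of abelian groups by $\fF_0=\cS$ and
\[
\fF_{k+1}=\cS\oplus\bigoplus_{0\ne x\in\fF_k}\Z\,p(x),
\]
where the $p(x)$ are formal symbols. Set $p(0)=0$ and $\fF=\bigcup\fF_k$. Let $E\colon\fF\to\C$ be the homomorphism which is the inclusion on $\cS$ and satisfies $E(p(x))=P(E(x))$. Its image is $\widehat\cS$, since $P(0)=0$. It suffices to show that $E$ is injective.

Suppose $E(x)=0$. Write $x=s+\sum e_jp(x_j)$ with $s\in\cS$ and $e_j=\pm1$, expand each $x_j$ in the same way, and continue until only elements of $\cS$ remain. This produces a finite rooted tree with elements $x_v\in\fF$ satisfying
\[
x_v=s_v+\sum_{w\text{ a child of }v}e_w\,p(x_w),\qquad s_v\in\cS.
\]
Represent each $s_v$ by an admissible knot. We obtain a tree for a slice knot in which $Y_v$ represents $E(x_v)$. In particular $Y_v\equiv s_v$ modulo $\C_0$. Partition its vertices as in Proposition~\ref{prop:tree}.

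We claim that $\sum_{v\in\kappa}\varepsilon_vx_v=0$ in $\fF$ for every class $\kappa$, and we argue by downward induction on depth. The sum equals
\[
\sum_{v\in\kappa}\varepsilon_vs_v+\sum_w\varepsilon_w\,p(x_w),
\]
where $w$ runs over the children of vertices in $\kappa$. The first term lies in $\cS\cap\C_0$ by Proposition~\ref{prop:tree}(3), so it is zero. By (2), the set of children is a union of classes. By (1) and the inductive hypothesis, each of these classes is either one vertex with $x_w=0$, or two vertices of opposite signs with the same $x_w$. So the second term is zero as well. Applying the claim to the root gives $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We regard signature functions as defined off finite sets. Those of the positive torus knots are linearly independent \cite{Lit79}. Extend this family to a family of admissible knots whose signature functions form a basis for the rational span of the signature functions of all admissible knots. Let $\cS$ be the subgroup which this family generates. Then $\cS\cap\C_0=0$, and by Theorem~\ref{thm:free} the group $\mathcal H=\widehat\cS$ satisfies (1) and (2).

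For (3), let $K$ be any knot. The signature function of $T$ jumps by $\pm2$ at $\zeta$, so for some $m$ the signature function of $K'=K\#mT$ has no jump there. The $(t^2-t+1)$-primary part of the rational Witt class of $K'$ is then a Hermitian form over $\Q(\zeta)$ of signature zero, and so has order dividing four. The Seifert form of $4K'$ is algebraically concordant to an anisotropic Seifert form \cite{Ker71}, whose Alexander polynomial is therefore prime to $t^2-t+1$. Any knot realizing this form is admissible.

It follows that $\sigma_K$ lies in the span above. Hence $dK-s$ has vanishing signature function for some $d\ge1$ and some $s\in\cS$. By \cite{Lev69}, the knot $4dK$ is algebraically concordant to $4s$.
\end{proof}

\end{document}
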